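\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\D{\partial}
\def\eps{\epsilon}
\def\ve{\varepsilon}
\def\cF{{\mathcal F}}
\def\cX{{\mathcal X}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\bD{{\mathbf D}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The gSQG front equation at the Lipschitz threshold]{Well-posedness for the generalized surface quasi-geostrophic front equation at the sharp Lipschitz threshold}
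\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized surface quasi-geostrophic (gSQG) front equation with parameter $0<\alpha<2$ is locally well-posed in $H^s(\R)$ for $s\geq\frac32+\frac\alpha4$, for data of any size. This halves the distance to scaling in a theorem of Ai--Avadanei, and gives $H^{7/4}$ in the SQG case. The solutions are unconditionally unique, and their dependence on the data is Lipschitz in $L^2$. We also show that Lipschitz dependence fails for every smaller $s$. The proof combines arclength coordinates, a normal form for the transport velocity, and a lossless Strichartz estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic (gSQG) equations describe a scalar $\Theta$ on the plane which is carried by the velocity field that it generates,
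\[
\Theta_t+u\cdot\nabla\Theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\Theta .
\]
The family contains the vorticity form of the Euler equation at $\alpha=0$ and the SQG equation at $\alpha=1$. In this article $0<\alpha<2$.

A \emph{front} is a solution which takes one constant value above a graph $y=\varphi(t,x)$ and another below it. If the graph is replaced by a closed curve, one speaks of a \emph{patch}. In the normalization of \cite{AA}, and after the renormalization of Hunter--Shu \cite{HS} when $\alpha\le1$, a front evolves by
\begin{equation}\label{gSQG}
\varphi_t=L\varphi+Q(\varphi,\varphi_x)=:\cX(\varphi),\qquad \varphi(0)=\varphi_0 .
\end{equation}
The linear part is $L=\Lambda(D)\D_x$, where
\[
\Lambda(\xi)=-2\sin(\tfrac{\pi\alpha}2)\Gamma(1-\alpha)|\xi|^{\alpha-1}\quad(\alpha\neq1),\qquad \Lambda(\xi)=2\log|\xi|\quad(\alpha=1).
\]
With $\Delta_yf(x)=f(x+y)-f(x)$ and $\delta^yf=\Delta_yf/y$, the nonlinearity is
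\[
Q(f,g)=\int|y|^{-\alpha}F(\delta^yf)\,\Delta_yg\,dy,\qquad F(p)=1-(1+p^2)^{-\frac\alpha2}.
\]
If $\varphi$ is a solution, then so is
\begin{equation}\label{scaling}
\varphi^\lambda(t,x)=\lambda^{-1}\varphi\big(\lambda^\alpha t,\lambda(x-v_\lambda t)\big),
\end{equation}
where $v_\lambda=-2\log\lambda$ if $\alpha=1$ and $v_\lambda=0$ otherwise. The critical Sobolev exponent is therefore $\frac32$.

\medskip

For patches, Gancedo \cite{G} constructed Sobolev solutions using a constant speed parametrization. Gancedo--Patel \cite{GP} reached $H^2$ for $\alpha<1$ and $H^3$ for $\alpha>1$. For SQG patches, Gancedo--Nguyen--Patel \cite{GNP} proved well-posedness in $H^s$ with $s>2$, and Chen--Sun \cite{CS} recently obtained $s=2$. In the other direction, Kiselev--Luo \cite{KL} used the dispersive character of the curvature equation to prove ill-posedness in H\"older spaces and in $W^{2,p}$, $p\ne2$.

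For fronts, global solutions with small, smooth and localized data were constructed by C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI} for $\alpha>1$ and by Hunter--Shu--Zhang \cite{HSZ1,HSZ2} for $\alpha\le1$. The low regularity theory is due to Ai--Avadanei \cite{AA1,AA2,AA}. They found a null structure in \eqref{gSQG} and used it to prove local well-posedness for
\begin{equation}\label{old}
s\geq\tfrac32+\tfrac\alpha2\quad(\alpha\ne1),\qquad s>2\quad(\alpha=1).
\end{equation}
To our knowledge, these are the lowest exponents obtained so far. The present article lowers them, and determines how far one can go while keeping Lipschitz bounds for differences of solutions. We prove
\begin{itemize}
\item local well-posedness for large data at $\frac\alpha4$ derivatives above scaling, including the endpoint and the SQG case, and
\item the failure of Lipschitz dependence, in every Sobolev norm, below this level.
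\end{itemize}

\subsection{Main results}
We use the control parameters
\[
A=\|\varphi_x\|_{L^\infty_{t,x}},\qquad B(t)=\|\varphi_x(t)\|_{\dot B^{\alpha/2}_{\infty,2}},
\]
which are essentially those of \cite{AA}. The balanced energy estimates of that paper bound the growth of Sobolev norms in terms of $\int B^2dt$, and \eqref{old} comes from estimating $B$ by Sobolev embedding. We estimate $B$ by dispersion instead. Set
\[
s_\alpha=\frac32+\frac\alpha4 .
\]

\begin{theorem}\label{t:lwp}
Let $0<\alpha<2$ and $s\ge s_\alpha$. For every $R>0$ there is $T=T(R,\alpha)>0$ such that the following holds for all $\varphi_0\in H^s(\R)$ with $\|\varphi_0\|_{H^{s_\alpha}}\le R$.
\begin{enumerate}
\item[a)] Equation \eqref{gSQG} has a solution $\varphi\in C([0,T];H^s)$, with
\[
\|\varphi\|_{L^\infty H^s}\lesssim_{R,s}\|\varphi_0\|_{H^s},\qquad \|B\|_{L^4(0,T)}\lesssim_R1 .
\]
\item[b)] The solution is unique in $C([0,T];H^{s_\alpha})$.
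\item[c)] The solution map is continuous from $H^s$ to $C([0,T];H^s)$, and any two such solutions satisfy
\begin{equation}\label{lip}
\|\varphi-\tilde\varphi\|_{L^\infty L^2}\lesssim_R\|\varphi_0-\tilde\varphi_0\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}

A Lipschitz bound in a weaker norm, such as \eqref{lip}, is part of the enhanced notion of well-posedness for quasilinear equations described in \cite{ITprimer}. For that notion the exponent $s_\alpha$ is optimal, whichever Sobolev norm is used for the differences.

\begin{theorem}\label{t:sharp}
Let $0<\alpha<2$, $0\le s<s_\alpha$ and $r\in\R$. There are times $t_n\to0$ and smooth solutions $\varphi_n,\tilde\varphi_n$ of \eqref{gSQG} on $[0,t_n]$, whose data tend to zero in $H^s$, such that
\[
\frac{\|\varphi_n(t_n)-\tilde\varphi_n(t_n)\|_{H^r}}{\|\varphi_n(0)-\tilde\varphi_n(0)\|_{H^r}}\longrightarrow\infty .
\]
\end{theorem}

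Cubic energy estimates give a lifespan $\ve^{-2}$ for data of size $\ve$. Applying Theorem~\ref{t:lwp} to \eqref{scaling} with $\lambda=\ve^{-4/\alpha}$ gives more, with no localization assumption.

\begin{corollary}
If $\|\varphi_0\|_{H^{s_\alpha}}\le\ve\le1$, then the solution exists for $0\le t\le c(\alpha)\ve^{-4}$.
\end{corollary}

\begin{remark}
Theorem~\ref{t:sharp} does not exclude well-posedness with merely continuous dependence for $\frac32<s<s_\alpha$, and we leave this question open. We work in $H^s$, and do not pursue the weaker low frequency assumptions allowed in \cite{AA}. For $\alpha=0$, the range $s>\frac32$ of \cite{AA} already extends down to scaling.
\end{remark}

The proof of Theorem~\ref{t:lwp} has three ingredients. First, we write the equation for the tangent angle $\theta$ as a function of arclength:
\[
\theta_t+b\theta_x-L\theta=O(B^2),\qquad b_x=O(B^2).
\]
Such coordinates, and the quadratic cancellation in the stretching rate $b_x$, are familiar for patches \cite{G,GNP,KL,CS}. Here they give a short proof of the balanced energy estimates of \cite{AA2,AA}, and they make the dispersive term have constant coefficients.

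Second, a Lipschitz bound on $b$ is too weak for the usual wave packet parametrix. We show that, after a perturbative part of $b$ is removed, $b_{xx}$ is a derivative along high frequency rays up to an integrable error. Integration structures of this kind were used by Marzuola--Metcalfe--Tataru \cite{MMT}, and by Ai \cite{Ai} for water waves.

Third, we deduce a lossless $L^4L^\infty$ estimate from this structure. We use wave packets, as in \cite{ST,MMT,Ai}, but with a separate parametrix on each dyadic time interval. The errors are summable over the scales, which gives the endpoint. For cubic quasilinear Schr\"odinger equations, Ifrim--Tataru \cite{IT} proved small data well-posedness strictly above the analogous threshold.

Theorem~\ref{t:sharp} follows the approach of Kenig--Ponce--Vega \cite{KPV} and Christ--Colliander--Tao \cite{CCT}. It uses the focusing NLS approximation derived formally in \cite{HS}.

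\subsection{Outline of the paper}
Section~\ref{s:notation} collects notation and elementary bounds. Section~\ref{s:arc} derives the arclength equation, and Section~\ref{s:energy} contains the energy estimates. The normal form for $b$ is constructed in Section~\ref{s:nf}, and the Strichartz estimate is proved in Section~\ref{s:str}. Theorems~\ref{t:lwp} and~\ref{t:sharp} are proved in Sections~\ref{s:lwp} and~\ref{s:sharp}.

\section{Notations and classical estimates}\label{s:notation}

We write $\|\cdot\|_p$ for spatial $L^p$ norms, and $\sigma_\alpha=s_\alpha-1$. Implicit constants may depend on $\alpha$ and on Sobolev indices. In statements about a solution they may also depend on $A$. A \emph{smooth solution} is one that belongs to $C^1([0,T];H^N)$ for every $N$.

\subsection{Littlewood--Paley decompositions and oscillations}
Fix an even smooth function $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $\nu\in2^{\mathbb Z}$ let
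\[
f_{\le\nu}=P_{\le\nu}f=\chi(D/\nu)f,\qquad f_{>\nu}=f-f_{\le\nu},\qquad f_\nu=f_{\le\nu}-f_{\le\nu/2},
\]
and let $f_\nu^+=P_\nu^+f$ be the positive frequency part of $f_\nu$. Define
\[
o_f(y)=\sup_{|y'|\le|y|}\|\Delta_{y'}f\|_\infty,\qquad d\mu(y)=|y|^{-1-\alpha}dy .
\]
Then $o_f(y)\le(1+\nu|y|)o_f(1/\nu)$ and $\|f_\nu\|_\infty+\|f_{>\nu}\|_\infty\lesssim o_f(1/\nu)$.

Fix $\beta$ with $\frac\alpha2<\beta<\min(\alpha,1)$. For $\nu'\le\nu$ we have
\begin{equation}\label{m-def}
\int\min(1,\nu|y|)\min(1,\nu'|y|)\,d\mu\lesssim\fm(\nu,\nu'):=\nu^\alpha(\nu'/\nu)^\beta .
\end{equation}
We extend $\fm$ symmetrically. By Schur's test,
\begin{equation}\label{schur}
\sum_{\nu,\nu'}\fm(\nu,\nu')a_\nu a_{\nu'}\lesssim\sum_\nu\nu^\alpha a_\nu^2 .
\end{equation}
For $f\in H^{\sigma_\alpha}$ we have $o_f(y)\lesssim\sum\min(1,\nu|y|)\|f_\nu\|_\infty$, and so we recover the usual descriptions of the $\dot B^{\alpha/2}_{\infty,2}$ norm:
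\begin{equation}\label{besov}
[f]^2:=\int o_f^2\,d\mu\approx\sum_\nu\nu^\alpha o_f(1/\nu)^2\approx\sum_\nu\nu^\alpha\|f_\nu\|_\infty^2 .
\end{equation}

Let $M\in C_c^\infty(-8,8)$, and write $M(D/\nu)f=\int\check M(y)f(\cdot+y)\,dy$. Then
\[
[b\D_x,M(D/\nu)]f=\int\D_y\big(\check M(y)\Delta_yb\big)f(\cdot+y)\,dy,
\]
where $f(\cdot+y)$ may be replaced by $\Delta_yf$. Hence
\begin{equation}\label{com}
\begin{aligned}
\|[b\D_x,M(D/\nu)]f\|_2&\lesssim\|M\|_{C^4}\|b_x\|_\infty\|f\|_2,\\
\|[b\D_x,M(D/\nu)]f\|_\infty&\lesssim\|M\|_{C^4}\|b_x\|_\infty\,o_f(1/\nu).
\end{aligned}
\end{equation}
We also use the product and Moser estimates \cite[Chapter 2]{BCD}: for $\rho\ge0$ and smooth $G$ with $G(0)=0$,
\begin{equation}\label{moser}
\|fg\|_{H^\rho}\lesssim\|f\|_\infty\|g\|_{H^\rho}+\|g\|_\infty\|f\|_{H^\rho},\qquad\|G(f)\|_{H^\rho}\lesssim_{\|f\|_\infty}\|f\|_{H^\rho}.
\end{equation}

\subsection{The dispersion relation and the nonlinearity}
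Write $L=-i\omega(D)$. The function $\omega(\xi)=-\xi\Lambda(\xi)$ is odd, and for $\xi,\lambda>0$,
\begin{equation}\label{omega}
\omega''(\xi)=-2\alpha\sin(\tfrac{\pi\alpha}2)\Gamma(2-\alpha)\xi^{\alpha-2}<0,\qquad\omega(\lambda\xi)=\lambda^\alpha\omega(\xi)+v_\lambda\lambda\xi .
\end{equation}

\begin{lemma}\label{l:X}
The map $\cX:H^{s_\alpha}\to L^2$ is Lipschitz on bounded sets. Its derivative is $D\cX(\varphi)v=Lv+\D_xQ(\varphi,v)$, and
\begin{equation}\label{taylor}
\|\cX(\varphi+v)-\cX(\varphi)-D\cX(\varphi)v\|_2\lesssim(\|\varphi\|_{W^{2,\infty}}+\|v\|_{W^{2,\infty}})\|v\|_{H^2}^2 .
\end{equation}
Moreover, with $Q_3(\varphi)=\frac\alpha6\D_x\int|y|^{-\alpha-2}(\Delta_y\varphi)^3dy$,
\begin{equation}\label{quintic}
\|Q(\varphi,\varphi_x)-Q_3(\varphi)\|_2\lesssim\|\varphi\|_{W^{1,\infty}}^4\|\varphi\|_{H^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(p)=\frac\alpha2p^2+O(p^4)$, $|F'(p)|\lesssim|p|$ and $|F''|\lesssim1$. Differentiate under the integral sign and use
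\[
\|\delta^yf\|_p\lesssim\langle y\rangle^{-1}\|f\|_{W^{1,p}},\qquad\|\Delta_yf\|_2\lesssim\min(1,|y|)^{\sigma_\alpha}\|f\|_{H^{\sigma_\alpha}}.
\]
The integrals converge at $y=0$ since $\sigma_\alpha>\alpha-1$. The formula for $D\cX$ follows from $\delta^yv\,\Delta_y\varphi_x=\delta^y\varphi_x\,\Delta_yv$.
\end{proof}

\section{The null structure and the arclength equation}\label{s:arc}

\subsection{Arclength coordinates}
Given a smooth solution, define
\[
J=(1+\varphi_x^2)^{\frac12},\qquad\ell(t,x)=\int_0^xJ\,dx',\qquad\theta(t,\ell(t,x))=\arctan\varphi_x(t,x).
\]
We have
\begin{equation}\label{equiv}
[\theta]\approx B,\qquad\|\theta\|_{H^\sigma}\approx\|\varphi_x\|_{H^\sigma}\quad\text{for }\sigma\in[0,1]\cup\mathbb N .
\end{equation}
Indeed, $x\mapsto\ell$ is bi-Lipschitz, which handles the norms defined by first differences. For integer $\sigma$ one uses $\D_\ell=J^{-1}\D_x$ and the Gagliardo--Nirenberg inequalities.

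The curve $z=x+i\varphi$ satisfies $z_\ell=e^{i\theta}$, so its chords are
\[
z(\ell+y)-z(\ell)=ye^{i\theta(\ell)}m,\qquad m=m(\ell,y)=\int_0^1e^{i\Delta_{ry}\theta(\ell)}dr .
\]
Here $(1+A^2)^{-1/2}\le|m|\le1$. Set
\[
k(y)=-\alpha\sgn(y)|y|^{-1-\alpha},\qquad H(m)=|m|^{-\alpha-2}\re m .
\]
The basic cancellation is that $H(m)-1$ is a smooth function of $\re m-1$ and $(\im m)^2$ which vanishes at the origin. In particular,
\begin{equation}\label{H}
|H(m)-1|\lesssim o_\theta(y)^2 .
\end{equation}

\begin{proposition}\label{p:arc}
There is a real function $b(t,\ell)$, bounded and continuous together with all its $\ell$ derivatives, with the following properties.

a) If $v\in C^1([0,T];\R+H^\infty)$ and $v(t,x)=Jw(t,\ell)$, then
\begin{equation}\label{lin-arc}
J^{-1}\big(v_t-D\cX(\varphi)v\big)=w_t+(bw)_\ell-Lw-\int k(y)(H(m)-1)w(\ell+y)\,dy .
\end{equation}

b) We have
\begin{equation}\label{arc}
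b_\ell+i(\theta_t+b\theta_\ell-L\theta)=\int k(y)\big(H(m)e^{i\Delta_y\theta}-1-i\Delta_y\theta\big)dy .
\end{equation}
\end{proposition}

\begin{proof}
We compute with the truncated kernel $G_\eps(y)=|y|^{-\alpha}(\chi(\eps y)-\chi(y/\eps))$. Let $\Lambda_\eps=-\widehat G_\eps-c_\eps$, with the constant chosen so that $\Lambda_\eps(1)=\Lambda(1)$. Split the integral
\[
\Lambda_\eps'(\xi)=\int yG_\eps(y)\sin(\xi y)\,dy
\]
smoothly at $|y|\approx|\xi|^{-1}$, and integrate by parts twice in the outer region. This gives $|\Lambda_\eps'|\lesssim|\xi|^{\alpha-2}$. By the classical formula for the Fourier transform of $|y|^{-\alpha}$, the pointwise limit of $\Lambda'_\eps$ is $\Lambda'$. Thus $\Lambda_\eps\to\Lambda$ away from zero, and $|\Lambda_\eps|\lesssim1+|\Lambda|$. The operator $L_\eps=\Lambda_\eps(D)\D$ satisfies
\begin{equation}\label{Leps}
L_\eps f=\int G_\eps'(y)\Delta_yf\,dy-c_\eps f' .
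\end{equation}

The truncated vector field and its derivative are
\begin{align}
\cX_\eps(\varphi)&=\Lambda_\eps(0)\varphi_x-\int G_\eps(|y+i\Delta_y\varphi|)\Delta_y\varphi_x\,dy,\notag\\
D\cX_\eps(\varphi)v&=\D_x\Big(\Lambda_\eps(0)v-\int G_\eps(|y+i\Delta_y\varphi|)\Delta_yv\,dy\Big).\label{DXeps}
\end{align}
The linear part of $\cX_\eps$ is $L_\eps$. By dominated convergence, these expressions tend to $\cX(\varphi)$ and $D\cX(\varphi)v$.

Since $v\,dx=w\,d\ell$ and $dx=\cos\theta\,d\ell$, the bracket in \eqref{DXeps} equals $\Lambda_\eps(D_\ell)w+\cK_\eps w-\gamma_\eps w$, where
\[
\cK_\eps w=\int\big(G_\eps(y)-G_\eps(y|m|)\big)w(\ell+y)\,dy,\qquad
\gamma_\eps=\frac{\Lambda_\eps(D_\ell)(\cos\theta-1)+\cK_\eps\cos\theta}{\cos\theta}.
\]
For a fixed smooth solution, $1-|m|=O(\min(y^2,|y|^{-1}))$ and $\cos\theta-1\in L^1\cap H^\infty$. Hence $\cK_\eps w$ and $\gamma_\eps$ converge uniformly. Let $\gamma=\lim\gamma_\eps$. Differentiating with $\ell+y$ held fixed gives
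\begin{equation}\label{dK}
\D_\ell\cK_\eps w=\int\Big(G_\eps'(y|m|)\frac{\re m}{|m|}-G_\eps'(y)\Big)w(\ell+y)\,dy,
\end{equation}
which converges to the integral in \eqref{lin-arc}. Finally, $v_t=J(w_t+(\ell_tw)_\ell)$. This proves a), with $b=\gamma+\ell_t$.

The functions $v=1$ and $v=\varphi_x$ solve the linearized equation. They correspond to $w=\cos\theta$ and $w=\sin\theta$, so the right side of \eqref{lin-arc} vanishes for $w=e^{i\theta}$. By \eqref{Leps},
\[
e^{-i\theta}Le^{i\theta}-iL\theta=\int k(y)\big(e^{i\Delta_y\theta}-1-i\Delta_y\theta\big)dy,
\]
and b) follows.
\end{proof}

From now on, the spatial variable of $\theta$, $b$ and $w$ is again called $x$.

\subsection{The nonlinear terms}
For a real $a\in C[0,1]$ and a probability measure $\pi$ on $[0,1]$, let
\[
\Phi(a,\pi)=H\Big(\int e^{ia}d\pi\Big)e^{ia(1)}-1-ia(1).
\]
Here we modify $|m|^{-\alpha-2}$ for $|m|<\frac12(1+A^2)^{-1/2}$, so that it becomes a smooth function of $|m|^2$. Then $\Phi$ is smooth, its real part is even in $a$, and its imaginary part is odd. Taylor expansion gives $\Phi=\Phi_2+i\Phi_3+\Phi_4$, where
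\[
\Phi_2=\frac{\alpha+1}2\int a^2d\pi-\frac{\alpha+2}2\Big(\int a\,d\pi\Big)^2-\frac12a(1)^2 .
\]
For every $\pi$, the real function $\Phi_n$ vanishes to order $n$ at $a=0$. Put
\[
\cF_n(f)(x)=\int k(y)\,\Phi_n\big(r\mapsto\Delta_{ry}f(x),\,dr\big)\,dy .
\]
Then \eqref{arc} reads
\begin{equation}\label{system}
\theta_t+b\theta_x-L\theta=\cF_3(\theta),\qquad b_x=\cF_2(\theta)+\cF_4(\theta).
\end{equation}

\begin{lemma}\label{l:forms}
Let $n\in\{2,3,4\}$ and $0\le j\le2$. Let $f,g_1,\dots,g_j$ be smooth with $\|f\|_\infty\lesssim1$, and set $\mathcal I=\int o_f^{n-j}o_{g_1}\cdots o_{g_j}\,d\mu$.

a) We have $\|D^j\cF_n(f)[g_1,\dots,g_j]\|_\infty\lesssim\mathcal I$.

b) A vector field $\D_t+c(t,x)\D_x$ acts on $D^j\cF_n(f)[g_1,\dots,g_j]$ by the chain rule, up to an error which is $O(\|c_x\|_\infty\mathcal I)$ in $L^\infty$. The error is linear in each $g_i$, and depends on $c$ only through $c_x$.
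\end{lemma}

\begin{proof}
Part a) follows from $\|D_a^j\Phi_n\|\lesssim\|a\|_\infty^{n-j}$. The derivative of $D_a^j\Phi_n$ along a curve $\pi_t$ of probability measures obeys the same bound, multiplied by the total variation of $\dot\pi_t$.

For b), let $\Psi_t$ be the flow of $c$, with $\Psi_{t_0}=\mathrm{id}$. A change of variables gives
\[
\cF_n(f)(\Psi_t(x))=\int k(\Delta_y\Psi_t(x))\,\Psi_t'(x+y)\,\Phi_n\big(r\mapsto\Delta_{ry}(f\circ\Psi_t)(x),\,\pi_t\big)\,dy,
\]
where $d\pi_t=\Psi_t'(x+ry)\,dr/\delta^y\Psi_t(x)$. The same formula holds for $D^j\cF_n$. Differentiate at $t=t_0$. The derivatives of $f\circ\Psi_t$ and $g_i\circ\Psi_t$ produce the chain rule. The derivative of the kernel is $k'(y)\Delta_yc+k(y)c_x(x+y)=O(\|c_x\|_\infty|k(y)|)$, and $\dot\pi_{t_0}=(c_x(x+ry)-\delta^yc)\,dr$. These two terms form the error.
\end{proof}

Since $|\theta|<\pi/2$, we obtain in particular
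\begin{equation}\label{bx}
\|b_x\|_\infty+\|\cF_3(\theta)\|_\infty\lesssim B^2 .
\end{equation}
We write $\cF_2(f,g)$ for the symmetric bilinear form associated with $\cF_2$. It has a divergence structure.

\begin{lemma}\label{l:div}
For $\nu'\le\nu$ we have $\cF_2(f_\nu,g_{\nu'})=\D_x\mathcal C$, with
\[
\nu\|\mathcal C\|_\infty+\|\D_x\mathcal C\|_\infty\lesssim\fm(\nu,\nu')\|f_\nu\|_\infty\|g_{\nu'}\|_\infty .
\]
\end{lemma}

\begin{proof}
The bound for $\D_x\mathcal C$ follows from Lemma~\ref{l:forms} and \eqref{m-def}. If $\nu'\le\nu/8$, the output has frequency comparable to $\nu$, and we are done. Otherwise we rescale to $\nu=1$, $\nu'\approx1$.

We have $\int k(y)(\Delta_{ry}f)^2dy=r^\alpha\int k(y)(\Delta_yf)^2dy$, so the contributions of the first and last terms of $\Phi_2$ cancel. By \eqref{Leps}, the symbol of $\cF_2$ is therefore a constant multiple of
\begin{multline*}
\int_0^1\!\!\int_0^1\big(\omega(r\eta+r'\eta')-\omega(r\eta)-\omega(r'\eta')\big)dr\,dr'\\
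=\frac{\Omega(\eta+\eta')}{\eta\eta'}-\Big(\frac{\Omega(\eta)+\Omega(\eta')}{\eta\eta'}+\frac{\Omega'(\eta)}\eta+\frac{\Omega'(\eta')}{\eta'}\Big),
\end{multline*}
where $\Omega''=\omega$ and $\Omega(0)=\Omega'(0)=0$. The last bracket is smooth for $|\eta|,|\eta'|\approx1$, and vanishes when $\eta+\eta'=0$ because $\Omega$ is odd. Also, $\Omega(\zeta)/\zeta$ is a multiple of $|\zeta|^{1+\alpha}$, or a combination of $\zeta^2\log|\zeta|$ and $\zeta^2$ if $\alpha=1$. It is thus locally the Fourier transform of an integrable function. So the localized symbol, divided by $\eta+\eta'$, has an integrable kernel.
\end{proof}

\section{Energy estimates}\label{s:energy}

By \eqref{H}, the integral operator in \eqref{lin-arc} has norm $O(B^2)$ on $L^2$. Pairing \eqref{lin-arc} with $w$ and using \eqref{bx}, we obtain the estimate for the linearized equation.

\begin{proposition}\label{p:lin}
If $\varphi$ is a smooth solution and $v\in C^1([0,T];H^\infty)$, then
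\[
\|v(t)\|_2\lesssim e^{C\int_0^tB^2}\Big(\|v(0)\|_2+\int_0^t\|v_t-D\cX(\varphi)v\|_2\,dt'\Big).
\]
\end{proposition}

We turn to the higher order estimates.

\begin{proposition}\label{p:energy}
Let $\varphi$ be a smooth solution and $\sigma>\frac\alpha2$. Then
\begin{equation}\label{source}
\|\cF_3(\theta)\|_{H^\sigma}^2+\sum_{\lambda\ge1}\lambda^{2\sigma}\|(\D_t+b\D_x-L)\theta_\lambda^+\|_2^2\lesssim B^4\|\theta\|_{H^\sigma}^2 .
\end{equation}
Consequently, if $\sigma=\sigma_\alpha$ or $\sigma$ is a positive integer,
\begin{equation}\label{energy}
\|\varphi_x(t)\|_{H^\sigma}\lesssim e^{C\int_0^tB^2}\|\varphi_x(0)\|_{H^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$ and $\rho\ge0$. Write $o=o_\theta(y)$ and $N_\rho=\sup_{|y'|\le|y|}\|\Delta_{y'}\theta\|_{H^\rho}$. By \eqref{moser}, the functions
\[
\re m-1=-2\int_0^1\sin^2(\tfrac12\Delta_{ry}\theta)\,dr\qquad\text{and}\qquad(\im m)^2
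\]
are $O(o^2)$ in $L^\infty$ and $O(oN_\rho)$ in $H^\rho$. The same then holds for $H(m)-1$. With $a=\Delta_y\theta$,
\[
\re\Phi=(H-1)\cos a+(\cos a-1),\qquad\im\Phi=(H-1)\sin a+(\sin a-a).
\]
Hence $\|\re\Phi\|_{H^\rho}\lesssim oN_\rho$ and $\|\im\Phi\|_{H^\rho}\lesssim o^2N_\rho$. By Plancherel's theorem, $\int N_\rho^2\,d\mu\lesssim\|\theta\|^2_{H^{\rho+\alpha/2}}$. Integrating in $y$, we get
\begin{equation}\label{tame}
\|\cF_3(\theta)\|_{H^\sigma}\lesssim B^2\|\theta\|_{H^\sigma},\qquad\|b_x\|_{H^{\sigma-\alpha/2}}\lesssim B\|\theta\|_{H^\sigma}.
\end{equation}

It remains to bound $[b\D_x,P_\lambda^+]\theta$. The contribution of $b_{\le\lambda/16}$ only involves $\theta_{>\lambda/16}$, and we apply \eqref{com} to it. The contribution of $c=b_{>\lambda/16}$ is
\[
c\,\D_x\theta_\lambda^+-P_\lambda^+\D_x(c\,\theta_{>\lambda})+P_\lambda^+(c_x\theta_{>\lambda})-P_\lambda^+(c\,\D_x\theta_{\le\lambda}).
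\]
In the first three terms we use $\lambda\|c\|_\infty+\|c_x\|_\infty\lesssim B^2$. In the last we use $\|\D_x\theta_{\le\lambda}\|_\infty\lesssim\lambda^{1-\alpha/2}B$. Altogether,
\[
\|[b\D_x,P_\lambda^+]\theta\|_2\lesssim B^2\|\theta_{>\lambda/16}\|_2+\lambda^{-\frac\alpha2}B\|\D_xb_{>\lambda/16}\|_2 .
\]
As $\sigma>\frac\alpha2$, summation with \eqref{tame} gives \eqref{source}. To obtain \eqref{energy}, differentiate $\|\theta\|_2^2+\sum_{\lambda\ge1}\lambda^{2\sigma}\|\theta_\lambda^+\|_2^2$ in time, and use \eqref{bx} and \eqref{equiv}.
\end{proof}

The existence of smooth solutions is contained in \cite{AA}. Since the proof there is written for small $A$, we include an argument for all $A$.

\begin{lemma}\label{l:smooth}
Every $\varphi_0\in H^\infty$ gives rise to a smooth solution, on a time interval depending only on a bound for $\|\varphi_0\|_{H^3}$.
\end{lemma}

\begin{proof}
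The equation $\varphi_t=\cX_\eps(\varphi)$ says that the graph is transported by the smooth velocity field $-\int G_\eps(|\cdot-z'|)\,dz'-\Lambda_\eps(0)$. By the classical theory for smooth kernels, it has an $H^\infty$ solution which persists as long as its $H^3$ norm is bounded.

The proof of Proposition~\ref{p:arc} gives \eqref{arc} for this solution, with $L_\eps$ in place of $L$, and with the two terms in \eqref{dK} in place of $kH(m)$ and $k$. After multiplication by $|y|^{1+\alpha}$, the second term is bounded. The difference of the two becomes a smooth function of $\re m-1$ and $(\im m)^2$ which vanishes at the origin, uniformly in $\eps$ and $y$. So the proof of \eqref{energy} applies uniformly in $\eps$.

Both $B$ and $\|\cX_\eps(\varphi)\|_2$ are controlled by $\|\varphi\|_{H^3}$. We thus have uniform bounds in every $H^N$ on a common time interval, and the Arzel\`a--Ascoli theorem yields a solution of \eqref{gSQG} as $\eps\to0$.
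\end{proof}

\section{A normal form for the transport velocity}\label{s:nf}

Waves of frequency much smaller than $\lambda$ cross the rays of frequency $\lambda$ transversally. This lets us integrate their contribution to $b_{xx}$ along those rays.

\begin{proposition}\label{p:nf}
Let $\varphi$ be a smooth solution with $\|\theta\|_{L^\infty H^{\sigma_\alpha}}\le R$, and let $\lambda\ge64$ be dyadic. There is a decomposition $b=\tilde b+b^\sharp$ with
\begin{equation}\label{split}
\|\tilde b_x\|_\infty+\lambda\|b^\sharp\|_\infty\lesssim B^2,
\end{equation}
and there are real functions $q,E$ of $(t,x,\xi)$, $\xi\in[\lambda/8,8\lambda]$, such that
\[
\tilde b_{xx}=\big(\D_t+(\tilde b+\omega'(\xi))\D_x\big)q+E .
\]
For $0\le j\le3$, the function $\D_\xi^jq$ is $C^1$, and
\begin{equation}\label{qE}
\|(\lambda\D_\xi)^jq\|_\infty\lesssim_R\lambda^{1-\alpha}\min(B^2,\lambda^{\frac\alpha2}),\qquad
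\|(\lambda\D_\xi)^jE\|_\infty\lesssim_R\lambda^{1-\alpha}(1+B^4).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\lambda/64$, $\vartheta=\theta_{\le\kappa}$ and $o_\nu=o_\theta(1/\nu)$. By \eqref{besov} and Bernstein's inequality,
\begin{equation}\label{sums}
\sum_\nu\nu^\alpha o_\nu^2\lesssim B^2,\qquad\sum_{\nu\ge1}o_\nu\lesssim R,\qquad
B_\kappa^2:=\sum_{\nu\le2\kappa}\nu^\alpha\|\theta_\nu\|_\infty^2\lesssim\min(B^2,R^2\lambda^{\frac\alpha2}).
\end{equation}
For $\|f\|_\infty\lesssim1$ and $j\le2$, Lemma~\ref{l:forms} gives
\begin{equation}\label{F4}
\|D^j\cF_4(f)[g_1,\dots,g_j]\|_\infty\lesssim[f]^2\prod_i\|g_i\|_\infty .
\end{equation}
All $O(\cdot)$ terms in this proof are measured in $L^\infty$.

\medskip
\emph{Step 1: Removing the high frequencies.} By Lemma~\ref{l:div} and \eqref{schur},
\[
\cF_2(\theta)-\cF_2(\vartheta)=\D_xb_1,\qquad\lambda\|b_1\|_\infty+\|\D_xb_1\|_\infty\lesssim B^2 .
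\]
Let $\mathcal R=\cF_4(\theta)-\cF_4(\vartheta)=O(B^2)$, and define $b^\sharp=b_1+\D_x^{-1}\mathcal R_{>\kappa/2}$. Then \eqref{split} holds, and
\begin{equation}\label{tb}
\tilde b_x=\cF_2(\vartheta)+\cF_4(\vartheta)+\mathcal R_{\le\kappa/2}.
\end{equation}
By translation invariance and \eqref{F4},
\[
\mathcal R(\cdot+y)=D\cF_4(\vartheta)[\theta_{>\kappa}(\cdot+y)]+O\big(B^2o_\kappa^2(1+\kappa|y|)\big).
\]
We integrate this against the kernel of $P_{\le\kappa/2}$, which annihilates $\theta_{>\kappa}$. The result is $\mathcal R_{\le\kappa/2}=O(\lambda^{-\alpha}B^4)$. By Bernstein's inequality, $\D_x\mathcal R_{\le\kappa/2}$ can be placed in $E$.

\medskip
\emph{Step 2: The equation for the low frequencies.} Write
\[
v=\omega'(\xi),\qquad\bD=\D_t+(\tilde b+v)\D_x,\qquad Z=L+v\D_x .
\]
The operator $\bD-Z$ does not depend on $\xi$. For $M$ as in \eqref{com} and $\nu\le\kappa$, let $f=M(D/\nu)\theta$. Then
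\[
(\bD-Z)f=M(D/\nu)\cF_3(\theta)+[b\D_x,M(D/\nu)]\theta-b^\sharp f_x .
\]
By \eqref{com}, \eqref{bx} and \eqref{split}, this gives
\begin{equation}\label{low}
(\bD-Z)\theta_{\le\nu}=O(B^2).
\end{equation}
Suppose now that $M(0)=0$. Lemma~\ref{l:forms} a) gives $\Delta_y\cF_3(\theta)=O(B^2o_\theta(y))$, so each of the three terms gains a factor $o_\nu$. We may also apply this to $f_x$, and $[\D_x,\bD]=\tilde b_x\D_x$. Hence
\begin{equation}\label{dyadic}
\|(\bD-Z)f\|_\infty+\nu^{-1}\|\D_x(\bD-Z)f\|_\infty\lesssim\|M\|_{C^4}B^2o_\nu .
\end{equation}

\medskip
\emph{Step 3: Transversality.} For $\nu\le\kappa$, set $V_\nu=\int_{4\nu}^{\lambda/8}r^{\alpha-2}dr$. Then
\begin{equation}\label{V}
V_\nu\gtrsim\lambda^{\alpha-1}+\nu^{\alpha-1},\qquad\frac{\nu'V_{\nu'}}{\nu V_\nu}\lesssim\Big(\frac{\nu'}\nu\Big)^\beta\quad(\nu'\le\nu).
\end{equation}
Let $d(\eta,\eta')=(\omega(\eta)+\omega(\eta'))/(\eta+\eta')$, which is the average of $\omega'$ between $-\eta'$ and $\eta$. For $\nu/4\le|\eta|\le4\nu$ and $|\eta'|\le4\nu$, we claim that
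\begin{equation}\label{d}
d-v\approx V_\nu,\qquad|(\eta\D_\eta)^i(\eta'\D_{\eta'})^{i'}(d-\omega'(4\nu))|\lesssim\nu^{\alpha-1}\quad(i,i'\ge0).
\end{equation}
For the second bound, rescale to $\nu=1$ using \eqref{omega}. If $|\eta+\eta'|\ge\frac18$, use the quotient formula. Otherwise the average is taken over an interval away from zero. For the first bound, note that $\omega'$ is even and decreasing on $(0,\infty)$. So $d-v\ge\omega'(4\nu)-v\approx V_\nu$, and the second bound gives the reverse inequality.

In particular, the symbol $i\eta(v-d(\eta,0))$ of $Z$ is elliptic at frequency $\nu$, of size $\nu V_\nu$. Moreover, $|(\lambda\D_\xi)^jv|\lesssim\lambda^{\alpha-1}\lesssim V_\nu$ for $j\ge1$. All the multipliers used below therefore keep their bounds under $\lambda\D_\xi$. The terms of $q$ and $E$ depend on $\xi$ only through these multipliers, and do so multilinearly. It is thus enough to check \eqref{qE} for $j=0$.

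\medskip
\emph{Step 4: The quadratic term.} Let $q_2$ be the quadratic expression in $\vartheta$ whose symbol is that of $\cF_2$ multiplied by $(v-d)^{-1}$. On each block $|\eta|\approx\nu$, $|\eta'|\approx\nu'$, we cut off $(v-d)^{-1}$ smoothly and expand it in a Fourier series. By \eqref{d},
\[
q_2=\sum_{\nu,\nu'\le\kappa}\ \sum_{l,l'\in\mathbb Z}n^{\nu\nu'}_{ll'}\cF_2(\theta_\nu^l,\theta_{\nu'}^{l'}),\qquad|n^{\nu\nu'}_{ll'}|\lesssim\lambda^{1-\alpha}\langle l\rangle^{-10}\langle l'\rangle^{-10},
\]
where $\theta_\nu^l=\theta_\nu(\cdot+l/(2\nu))$. Hence $q_2=O(\lambda^{1-\alpha}B_\kappa^2)$ by \eqref{schur}.

Apply $\bD$ using Lemma~\ref{l:forms} b), and replace $\bD$ by $Z$ on each argument using \eqref{dyadic}. The operator $Z$, acting on the two arguments in turn, multiplies the symbol by $i(\eta+\eta')(v-d)$. Therefore
\[
\bD q_2=\D_x\cF_2(\vartheta)+O\Big(\lambda^{1-\alpha}B^2\sum_{\nu,\nu'}\fm(\nu,\nu')o_\nu o_{\nu'}\Big)=\D_x\cF_2(\vartheta)+O(\lambda^{1-\alpha}B^4).
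\]
The series for $q_2$, $\D_xq_2$ and $\bD q_2$ converge uniformly, so $q_2$ is $C^1$.

\medskip
\emph{Step 5: The higher order terms.} We have $\D_x\cF_4(\vartheta)=D\cF_4(\vartheta)[\vartheta_x]$. If $\alpha\le1$, put $Y=\D_x$ and $q_*=0$. If $\alpha>1$, then $|v|\approx\lambda^{\alpha-1}$, and we put
\[
Y=\D_x-v^{-1}Z=-v^{-1}L,\qquad q_*=v^{-1}\cF_4(\vartheta).
\]
In both cases $Y$ has a symbol of size $O(\lambda^{1-\alpha}\nu^\alpha)$ at frequency $\nu\le\kappa$, and $q_*=O(\lambda^{1-\alpha}B_\kappa^2)$. By Lemma~\ref{l:forms} b) and \eqref{low},
\[
\D_x\cF_4(\vartheta)=\bD q_*+\sum_{\nu\le\kappa}D\cF_4(\vartheta)[Y\theta_\nu]+O(\lambda^{1-\alpha}B^4).
\]
The terms with $\nu\le1$ add up to $O(\lambda^{1-\alpha}B^2)$. For $1<\nu\le\kappa$, define
\[
g^\nu=Z^{-1}Y\theta_\nu,\qquad q^\nu=D\cF_4(\theta_{\le\nu})[g^\nu].
\]
At frequency $\nu$, the symbol of $Z^{-1}Y$ has size at most $\lambda^{1-\alpha}\nu^\alpha(\nu V_\nu)^{-1}\lesssim\lambda^{1-\alpha}$. Thus $q^\nu=O(\lambda^{1-\alpha}B_\kappa^2o_\nu)$. Lemma~\ref{l:forms} b), \eqref{low} and \eqref{dyadic} give
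\[
\bD q^\nu=D\cF_4(\theta_{\le\nu})[Y\theta_\nu]+D^2\cF_4(\theta_{\le\nu})[Z\theta_{\le\nu},g^\nu]+O(\lambda^{1-\alpha}B^4o_\nu).
\]
By \eqref{F4}, replacing $\theta_{\le\nu}$ by $\vartheta$ in the first term costs $O(\lambda^{1-\alpha}B^2\nu^\alpha o_\nu^2)$. By \eqref{F4} and \eqref{V}, the second term is bounded by
\[
B^2\sum_{\nu'\le\nu}\nu'V_{\nu'}o_{\nu'}\cdot\frac{\lambda^{1-\alpha}\nu^\alpha}{\nu V_\nu}o_\nu\lesssim\lambda^{1-\alpha}B^2\sum_{\nu'\le\nu}\fm(\nu,\nu')o_\nu o_{\nu'}.
\]
By \eqref{schur} and \eqref{sums}, all these errors sum over $\nu$ to $O_R(\lambda^{1-\alpha}B^4)$. In view of \eqref{tb}, the proposition holds with $q=q_2+q_*+\sum_\nu q^\nu$.
\end{proof}

\section{Strichartz estimates}\label{s:str}

This section concerns a linear equation, in semiclassical form. Let $0<h\le1$ and $\cJ=[\frac18,8]$, and fix a real $\tilde\omega\in C_c^\infty(\R)$ which equals $\omega$ on $\cJ$. Let $b(t,x)$ be real, and bounded and continuous together with its $x$ derivatives. Put
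\[
P=\D_t+b\D_x+\tfrac12b_x+ih^{-1}\tilde\omega(hD).
\]
The propagator $U(t,t')$ of $P$ is unitary. Let $\Pi$ and $\tilde\Pi$ be fixed real smooth functions of $hD$. We take $\Pi$ supported in $[\frac13,3]$ and equal to $1$ on $[\frac12,2]$, and $\tilde\Pi$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$.

For a function of $(t,x,\xi)$ write $\|q\|_*=\sup_x\|q(t,x,\cdot)\|_{C^3(\cJ)}$. We assume that on $[0,T]\times\R\times\cJ$,
\begin{equation}\label{hyp1}
b_{xx}=\big(\D_t+(b+\omega'(\xi))\D_x\big)q+E,
\end{equation}
where $q$ is real and as regular as in Proposition~\ref{p:nf}, and
\begin{equation}\label{hyp2}
\|b_x\|_{L^2L^\infty}+\big\|\|q\|_*\big\|_{L^2_t}+h^{\frac12}\big\|\|q\|_*\big\|_{L^\infty_t}+\big\|\|E\|_*\big\|_{L^1_t}\le K .
\end{equation}

\begin{theorem}\label{t:str}
There are $c,C>0$, depending only on $\alpha$, such that if \eqref{hyp1} and \eqref{hyp2} hold and $T\le\min(1,cK^{-2})$, then
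\[
\|\Pi u\|_{L^4L^\infty}\le Ch^{-\frac14}\big(\|u(0)\|_2+\|Pu\|_{L^1L^2}\big).
\]
\end{theorem}

\subsection{Wave packets}
Given a center $x_0$, we write $y=x-x_0$ and $Y=h^{-1/2}y$. The following orthogonality lemma needs no smoothness of the amplitude in $x$ or $x_0$.

\begin{lemma}\label{l:bessel}
Let $\Gamma$ and $p$ be functions of $(x,x_0,\xi)$, with $\Gamma$ real. Suppose that $\|\Gamma_x\|_{C^3(\cJ)}\le\frac12$ and $\|p\|_{C^2(\cJ)}\le\langle Y\rangle^{-1}$ for all $x,x_0$. Then, for $f$ supported in $\R\times[\frac16,6]$,
\[
\Big\|h^{-\frac34}\iint e^{i(\xi y-\Gamma)/h}p\,f(x_0,\xi)\,d\xi\,dx_0\Big\|_{L^2_x}\lesssim\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Insert a smooth cutoff in $\xi$ with support inside $\cJ$. For fixed $x_0$, let $T_{x_0}:L^2_\xi\to L^2_x$ have kernel $e^{i(\xi y-\Gamma)/h}\langle Y\rangle p$. The kernel of $T_{x_0}T_{x_0}^*$ has phase $(x-x')\Psi(\xi)/h$, where $\|\Psi-\xi\|_{C^3}\le\frac12$. Two integrations by parts bound it by $C\langle(x-x')/h\rangle^{-2}$. Hence $\|T_{x_0}\|^2\lesssim h$. We conclude by Cauchy--Schwarz in $x_0$, since $\int\langle Y\rangle^{-2}dx_0\lesssim h^{1/2}$.
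\end{proof}

\begin{lemma}\label{l:param}
Assume \eqref{hyp1} and \eqref{hyp2} with $T=1$ and with $K=\eps$ sufficiently small. Let $\delta=\eps+h^{1/2}$. Then there are $t_0\in[0,1]$, a Hilbert space $\mathcal H$, and operators $W(t):\mathcal H\to L^2$ such that
\begin{gather}
\|W(t)\|\lesssim1,\qquad\|PWf\|_{L^1L^2}\lesssim\delta\|f\|_{\mathcal H},\label{W1}\\
\|(W(t_0)W(t_0)^*-1)\tilde\Pi\|_{L^2\to L^2}\lesssim\delta,\label{W2}\\
\|W(t)W(t')^*\|_{L^1\to L^\infty}\lesssim h^{-\frac12}|t-t'|^{-1}.\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
Choose $t_0$ with $\|q(t_0)\|_*\le\eps$. Let
\[
\fn(t)=\|E\|_*+\|b_x\|_\infty+\|q\|_*+\|b_x\|_\infty^2+\|q\|_*^2,\qquad\text{so that}\quad\int_0^1\fn\,dt\lesssim\eps .
\]

\emph{Step 1: The rays.} The Hamilton flow
\[
\dot x_0=\omega'(\xi)+b(t,x_0),\qquad\dot\xi=-\xi b_x(t,x_0)
\]
preserves area, and changes $\log\xi$ by $O(\eps)$. Start it at time $t'$ with $\xi(t')\in[\frac16,6]$, and let $(X,\Xi)$ be the derivative of $(x_0(t),\xi(t))$ with respect to $\xi(t')$. Then
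\[
\dot X=\omega''\Xi+b_xX,\qquad\dot\Xi=-\xi b_{xx}X-b_x\Xi .
\]
By \eqref{hyp1}, $\frac d{dt}(\xi q)=\xi b_{xx}+O(\fn)$ along the ray. So $\Xi_1=\Xi+\xi qX$ satisfies
\[
\dot X=\omega''\Xi_1+O(\fn)X,\qquad\dot\Xi_1=O(\fn)(|X|+|\Xi_1|),\qquad(X,\Xi_1)(t')=(0,1).
\]
Gr\"onwall's inequality gives $\Xi_1=1+O(\eps)$. As $-\omega''\approx1$ on $\cJ$, we obtain
\begin{equation}\label{spread}
\Big|\frac{\D x_0(t)}{\D\xi(t')}\Big|\approx|t-t'| .
\end{equation}

\emph{Step 2: The packets.} With $\zeta=1+i(t-t_0)\omega''(\xi)$, define
\begin{gather*}
g=\pi^{-\frac14}\zeta^{-\frac12}e^{-Y^2/(2\zeta)}\chi(\eps^{\frac12}Y),\\
\Gamma=\xi\int_0^y(y-y')\,\chi\big(\tfrac12\eps^{\frac12}h^{-\frac12}y'\big)\,q(t,x_0+y',\xi)\,dy' .
\end{gather*}
For $y$ in the support of $g$, the cutoff in $\Gamma$ equals $1$. For all $y$, we have the following bounds in $C^3(\cJ)$:
\begin{equation}\label{Gamma}
|\Gamma_{xx}|\lesssim\|q\|_*,\qquad|\Gamma_x|\lesssim\min(|y|\|q\|_*,\eps^{\frac12}),\qquad|\Gamma|\lesssim y^2\|q\|_* .
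\end{equation}
Let $\mathcal H=L^2(\R\times[\frac15,5])$ and
\[
W(t)f(x)=(2\pi)^{-\frac12}h^{-\frac34}\int e^{i(S+\xi y-\Gamma)/h}g\,f(z)\,dz .
\]
Here $(x_0,\xi)$ is the position at time $t$ of the ray through $z$ at time $t_0$. The phase $S$ is given by $\dot S=\xi\omega'(\xi)-\omega(\xi)$, $S(t_0)=0$. Since the flow preserves area, Lemma~\ref{l:bessel} shows that $\|W(t)\|\lesssim1$.

The kernel of $W(t)W(t')^*$ is bounded by
\[
Ch^{-\frac32}\int e^{-c|x-x_0(t)|^2/h}e^{-c|x'-x_0(t')|^2/h}\,dz .
\]
Use $(x_0(t'),\xi(t'))$ as variables, and integrate first in $\xi(t')$ using \eqref{spread}. This proves \eqref{W3}.

At $t=t_0$ we have $\Gamma/h=O(\eps Y^2)$. By Lemma~\ref{l:bessel}, $W(t_0)$ is within $O(\eps)$ of the operator $W_0$ obtained by dropping $\Gamma$ and the cutoff in $g$. A direct computation shows that $W_0W_0^*$ is the multiplier
\[
(\pi h)^{-\frac12}\int_{1/5}^5e^{-(hD-\xi)^2/h}d\xi,
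\]
which is $1+O(h)$ on the support of $\tilde\Pi$. This proves \eqref{W2}.

\emph{Step 3: The error.} In this step, $\mathcal O(a)$ denotes an amplitude whose $C^2(\cJ)$ norm is at most $Ca\langle Y\rangle^{-1}$. Write $\tilde\omega(\xi+\eta)=\int k_\xi(r)e^{ir\eta}dr$. The function $k_\xi$ and its $\xi$ derivatives are Schwartz in $r$, and
\[
e^{-i(\xi y-\Gamma)/h}\tilde\omega(hD)\big(e^{i(\xi y-\Gamma)/h}g\big)=\int k_\xi(r)e^{-i\Delta_{hr}\Gamma/h}g(Y+h^{\frac12}r)\,dr .
\]
By \eqref{Gamma}, we have in $C^2(\cJ)$
\[
e^{-i\Delta_{hr}\Gamma/h}=1-ir\Gamma_x+O\big(h\fn\langle Y\rangle^2\langle r\rangle^4\big).
\]
We expand $g$ to second order, and use its decay to absorb powers of $Y$. The integral becomes
\[
(\omega-\omega'\Gamma_x)g-ih^{\frac12}\omega'g_Y-\tfrac h2\omega''g_{YY}+h\,\mathcal O(\fn+h^{\frac12}).
\]

Let a dot denote the time derivative along the ray at fixed $y$, and put $\Delta b=b(x)-b(x_0)$. Adding the transport terms, we find that $P$ replaces the amplitude $g$ of a packet by
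\[
\frac ih\mathcal Eg+\Big(\dot g-\frac i2\omega''g_{YY}\Big)+h^{-\frac12}\Delta b\,g_Y+\mathcal O(\fn+h^{\frac12}),
\]
where
\[
\mathcal E=\xi\big(\Delta b-b_x(x_0)y\big)-\dot\Gamma-\Delta b\,\Gamma_x .
\]
For fixed $\xi$, the Gaussian solves $g_t=\frac i2\omega''g_{YY}$. So the second term only has contributions from $\dot\xi$ and from the cutoff, and is $\mathcal O(\fn+\eps)$. The third term is $\mathcal O(\fn)$.

On the support of $g$, \eqref{hyp1} gives
\[
\dot\Gamma=\int_0^y(y-y')\Big(\xi\big(b_{xx}-E-(b-b(x_0))q_x\big)+\dot\xi\,\D_\xi(\xi q)\Big)(x_0+y')\,dy' .
\]
The $b_{xx}$ term cancels the first term of $\mathcal E$. In the $q_x$ term we integrate by parts, and both boundary terms vanish. It follows that $\|\mathcal E\|_{C^2(\cJ)}\lesssim y^2\fn=hY^2\fn$. The whole amplitude is therefore $\mathcal O(\fn+\delta)$, and Lemma~\ref{l:bessel} completes the proof of \eqref{W1}.
\end{proof}

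\subsection{Summation over time scales}
The decay \eqref{W3} is sharp only for $|t-t'|\approx1$. We therefore use a different parametrix for each range of $|t-t'|$.

\begin{proof}[Proof of Theorem~\ref{t:str}]
Let $C_*$ be the norm of $\Pi U(\cdot,0):L^2\to L^4L^\infty$, which is finite by Bernstein's inequality. By Duhamel's formula, for any interval $I\subset[0,T]$ and $t_0\in I$,
\begin{equation}\label{duh}
\|\Pi u\|_{L^4(I;L^\infty)}\le C_*\big(\|u(t_0)\|_2+\|Pu\|_{L^1(I;L^2)}\big).
\end{equation}
We must show that $C_*\lesssim h^{-1/4}$. For $G\in L^{4/3}L^1$ of norm one, put
\[
f_I=\int_IU(0,t)\Pi G(t)\,dt,\qquad G_I=\|G\|_{L^{4/3}(I;L^1)}.
\]
By duality, $\|f_I\|_2\le C_*G_I$ and $C_*=\sup_G\|f_{[0,T]}\|_2$.

Fix a large constant $N$. A Whitney decomposition splits $[0,T]^2$ into a subset of $\{|t-t'|\lesssim Nh\}$ and a family of squares $I\times I'$. Here $I,I'$ are dyadic subintervals of $[0,T]$ of equal length $\tau\ge Nh$, which are not adjacent but have adjacent parents.

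Fix such a pair, and let $I^*$ be its convex hull. Rescale both $t$ and $x$ by $|I^*|$. This replaces $h$, $q$, $E$ by $h/|I^*|$, $|I^*|q$, $|I^*|^2E$. On the resulting unit interval, \eqref{hyp2} holds with $K|I^*|^{1/2}$ in place of $K$. Apply Lemma~\ref{l:param} and scale back. We obtain $t_0$ and $W$ on $I^*$ which satisfy \eqref{W1} and \eqref{W2} with
\[
\delta=\delta_\tau=K\tau^{\frac12}+(h/\tau)^{\frac12},
\]
and such that $\|W(t')W(t)^*\|_{L^1\to L^\infty}\lesssim(h\tau)^{-1/2}$ on $I\times I'$.

Let $f=U(t_0,0)f_I$. Apply \eqref{duh} on $I^*$ to the two functions
\[
W(t)\phi-U(t,t_0)W(t_0)\phi\qquad\text{and}\qquad[U(t,t_0),1-\tilde\Pi]\phi .
\]
Both vanish at $t_0$. By \eqref{W1} and \eqref{com}, both have sources of size $O(\delta\|\phi\|)$ in $L^1L^2$. Since $\Pi(1-\tilde\Pi)=0$, duality gives
\[
\Big\|W(t_0)^*f-\int_IW(t)^*\Pi G\,dt\Big\|_{\mathcal H}+\|(1-\tilde\Pi)f\|_2\lesssim\delta C_*G_I .
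\]
The same holds for $f'=U(t_0,0)f_{I'}$. By \eqref{W2}, $\langle f,f'\rangle$ differs from $\langle W(t_0)^*f,W(t_0)^*f'\rangle$ by $O(\delta C_*^2G_IG_{I'})$. As $\Pi$ is bounded on $L^1$, we conclude that
\[
|\langle f_I,f_{I'}\rangle|\lesssim\int_I\int_{I'}\frac{\|G(t)\|_1\|G(t')\|_1}{(h|t-t'|)^{1/2}}\,dt'dt+\delta_\tau C_*^2G_IG_{I'} .
\]

Near the diagonal we use $\|\Pi U(t,t')\Pi\|_{L^1\to L^\infty}\lesssim h^{-1}\lesssim N^{1/2}(h|t-t'|)^{-1/2}$. For each $\tau$ we have $\sum G_IG_{I'}\lesssim1$, because $\ell^{4/3}\subset\ell^2$. Summing over all squares and using the Hardy--Littlewood--Sobolev inequality, we obtain
\[
C_*^2\lesssim N^{\frac12}h^{-\frac12}+\big(KT^{\frac12}+N^{-\frac12}\big)C_*^2 .
\]
The last term is absorbed if $N$ is large and $KT^{1/2}$ is small.
\end{proof}

\section{Local well-posedness}\label{s:lwp}

\subsection{Bounds for smooth solutions}

\begin{proposition}\label{p:apriori}
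For every $R>0$ there is $T(R)>0$ such that each $\varphi_0\in H^\infty$ with $\|\varphi_0\|_{H^{s_\alpha}}\le R$ has a unique smooth solution on $[0,T(R)]$. These solutions satisfy \eqref{lip}, and for integers $N\ge2$,
\begin{equation}\label{apriori}
\|\varphi\|_{L^\infty H^{s_\alpha}}+\|B\|_{L^4}\lesssim_R1,\qquad\|\varphi\|_{L^\infty H^N}\lesssim_{R,N}\|\varphi_0\|_{H^N}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $A_1=A_1(R)\geq 1$ with $\|\D_x\varphi_0\|_\infty\le A_1/2$. We make the bootstrap assumptions
\[
A\le A_1,\qquad\|\varphi\|_{L^\infty H^{s_\alpha}}+\|B\|_{L^4}\le R_1
\]
on $[0,T]$. We will choose $R_1$ large depending on $R$, and then $T$ small.

By Lemma~\ref{l:X}, $\|\varphi(t)-\varphi_0\|_2\lesssim_{R_1}T$. Interpolating with the $H^{s_\alpha}$ bound gives $A\le\frac34A_1$ for small $T$. We may also assume $\int B^2\le T^{1/2}R_1^2\le1$. Then \eqref{energy} and \eqref{equiv} give
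\[
\|\varphi\|_{L^\infty H^{s_\alpha}}+\|\theta\|_{L^\infty H^{\sigma_\alpha}}\le C(R),
\]
with a constant independent of $R_1$.

Let $\lambda\ge64$, and apply Proposition~\ref{p:nf}. Set $h=\lambda^{-\alpha}$ and $x=\lambda^{\alpha-1}x'$. By \eqref{omega}, on functions with spectrum in $[\lambda/2,2\lambda]$, the operator $\D_t+\tilde b\D_x+\frac12\tilde b_x-L$ becomes the operator $P$ of Section~\ref{s:str} with velocity $\lambda^{1-\alpha}(\tilde b+v_\lambda)$. The identity \eqref{hyp1} holds with $\lambda^{\alpha-1}q$ and $\lambda^{\alpha-1}E$, evaluated at frequency $\lambda\xi$. By \eqref{split} and \eqref{qE}, the bound \eqref{hyp2} holds with $K=K(R,R_1)$, uniformly in $\lambda$.

For small $T$ we can thus apply Theorem~\ref{t:str}. Returning to the variable $x$ and using \eqref{split}, we get
\[
\|\theta_\lambda^+\|_{L^4L^\infty}\lesssim\lambda^{\frac12-\frac\alpha4}\Big(\|\theta_\lambda^+(0)\|_2+\int_0^T\|(\D_t+b\D_x-L)\theta_\lambda^+\|_2+B^2\|\theta_\lambda^+\|_2\,dt\Big).
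\]
Multiply by $\lambda^{\alpha/2}$ and take the $\ell^2$ norm in $\lambda$, noting that $\frac\alpha2+\frac12-\frac\alpha4=\sigma_\alpha$. The frequencies below $64$ are handled by Bernstein's inequality. Minkowski's inequality and \eqref{source} give
\[
\|B\|_{L^4}\lesssim\Big(1+\int_0^TB^2dt\Big)\|\theta\|_{L^\infty H^{\sigma_\alpha}}\le C(R).
\]
This closes the bootstrap if $R_1\gg C(R)$. The $H^N$ bounds follow from \eqref{energy} and Lemma~\ref{l:X}. Lemma~\ref{l:smooth} then continues the solution up to time $T$.

To prove \eqref{lip}, join $\varphi_0$ to $\tilde\varphi_0$ by a segment. The smooth solutions with data on this segment are bounded in $H^8$, say by $K_1$. Let $v$ be the difference of two of them. By \eqref{taylor}, $v$ solves the equation linearized about one of the two, with a source bounded in $L^2$ by $C(K_1)\|v\|_{H^2}^2\le C'(K_1)\|v\|_2^{3/2}$. Proposition~\ref{p:lin} gives
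\[
\|v(t)\|_2\le C(R)\Big(\|v(0)\|_2+C'(K_1)\int_0^t\|v\|_2^{3/2}dt'\Big).
\]
Hence $\|v(t)\|_2\le2C(R)\|v(0)\|_2$, provided $\|v(0)\|_2$ is small in terms of $K_1$ and $R$. This includes uniqueness. Dividing the segment into short pieces and adding up gives \eqref{lip}, with a constant independent of $K_1$.
\end{proof}

\subsection{Rough solutions}
We prove parts a) and c) of Theorem~\ref{t:lwp} by the frequency envelope argument of \cite{ITprimer}. For $j\ge0$, let $\varphi^j$ be the smooth solution with data $P_{\le2^j}\varphi_0$. Put $\varphi^{-1}=0$, $d_j=\varphi^j-\varphi^{j-1}$ and
\[
c_j=\sum_{i\ge0}2^{-|i-j|}\|d_i(0)\|_{H^s},\qquad\text{so that}\quad\|c\|_{\ell^2}\lesssim\|\varphi_0\|_{H^s}.
\]
Fix an integer $N\ge s+1$. Proposition~\ref{p:apriori} gives
\[
\|d_j\|_{L^\infty L^2}\lesssim_R2^{-sj}c_j,\qquad\|d_j\|_{L^\infty H^N}\lesssim_R2^{(N-s)j}c_j .
\]
So the $i$-th inhomogeneous dyadic piece of $d_j$ has $H^s$ norm $O(2^{-|i-j|}c_j)$. It follows that $\varphi^j$ converges in $C([0,T];H^s)$ to a limit $\varphi$, with
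\[
\|\varphi-\varphi^{j}\|_{L^\infty H^s}^2\lesssim_R\sum_{i>j}c_i^2,\qquad j\ge-1 .
\]
By Lemma~\ref{l:X}, $\varphi$ is a solution. The estimate \eqref{lip} passes to the limit, and so does the bound on $B$, by Fatou's lemma.

The convergence is uniform for data in compact subsets of $H^s$. Each map $\varphi_0\mapsto\varphi^j$ is continuous into $C([0,T];H^s)$, by interpolation between \eqref{lip} and \eqref{apriori}. Hence the solution map is continuous.

\subsection{Unconditional uniqueness}
For part b) we use an argument from the theory of Lipschitz semigroups for conservation laws \cite{Br}. Let $\mathcal S_t$ be the flow just constructed on $H^{s_\alpha}$. It inherits the local semigroup property from smooth solutions. Let $\psi\in C([0,T];H^{s_\alpha})$ be any solution. By Lemma~\ref{l:X}, $\psi$ is $C^1$ in time with values in $L^2$.

Let $t$ be small in terms of $\|\psi\|_{L^\infty H^{s_\alpha}}$. For $0\le r<r+\delta\le t$, \eqref{lip} gives
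\[
\|\mathcal S_{t-r-\delta}\psi(r+\delta)-\mathcal S_{t-r}\psi(r)\|_2\lesssim\|\psi(r+\delta)-\mathcal S_\delta\psi(r)\|_2 .
\]
The right side is $O(\delta)$ uniformly in $r$. It is $o(\delta)$ for each $r$, since both curves have derivative $\cX(\psi(r))$ at $\delta=0$. So $r\mapsto\mathcal S_{t-r}\psi(r)$ is Lipschitz with vanishing right derivative, and $\psi(t)=\mathcal S_t\psi(0)$. Iterating in time completes the proof of Theorem~\ref{t:lwp}.

\section{Failure of Lipschitz dependence}\label{s:sharp}

In this section we prove Theorem~\ref{t:sharp}.

\subsection{Approximate solutions}
The cubic term $Q_3$ of Lemma~\ref{l:X} has symbol $i(\xi_1+\xi_2+\xi_3)\mathcal T$, where
\[
\mathcal T(\xi_1,\xi_2,\xi_3)=\frac\alpha6\int|y|^{-\alpha-2}\prod_{j=1}^3(e^{i\xi_jy}-1)\,dy,\qquad|\nabla\mathcal T|\lesssim|\xi|^\alpha .
\]
Define
\[
p=-\frac{\omega''(1)}2>0,\qquad g=-3\mathcal T(1,1,-1)=\frac\alpha4\int|y|^{-\alpha-2}|e^{iy}-1|^4dy>0 .
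\]
The focusing equation $iU_\tau=pU_{XX}+g|U|^2U$ has the solitons
\[
U_a(\tau,X)=a\sqrt{2p/g}\,\sech(aX)e^{-ipa^2\tau},\qquad1\le a\le2 .
\]
By strict concavity, $\omega(3)\ne3\omega(1)$. Let $c_3=3\mathcal T(1,1,1)/(\omega(3)-3\omega(1))$ and $\phi=x-\omega(1)t$, and put
\[
\psi_a=2\re\big(\ve U_ae^{i\phi}+\ve^3c_3U_a^3e^{3i\phi}\big),\qquad(\tau,X)=\big(\ve^2t,\ve(x-\omega'(1)t)\big).
\]
Then, uniformly in $t$ and $a$,
\begin{equation}\label{residual}
\|\D_t\psi_a-\cX(\psi_a)\|_2\lesssim\ve^{7/2}.
\end{equation}
To see this, Taylor expand $\omega$ and the cubic symbol about the carrier frequencies. The terms of order $\ve$ and $\ve^2$ cancel by the choice of $\phi$ and $X$. Those of order $\ve^3$ cancel by the equation for $U_a$ and the choice of $c_3$. The remainders have amplitude $O(\ve^4)$, with Fourier transforms that decay rapidly on the scale $\ve$ away from the carriers. They are therefore $O(\ve^{7/2})$ in $L^2$. By \eqref{quintic}, the higher order terms are $O(\ve^{9/2})$.

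\begin{lemma}\label{l:nls}
Fix $\tau_*\ge1$. For small $\ve$, the smooth solution $\varphi_a$ with data $\psi_a(0)$ exists on $[0,\tau_*\ve^{-2}]$, and satisfies $\|\varphi_a-\psi_a\|_2\lesssim_{\tau_*}\ve^{3/2}$ there.
\end{lemma}

\begin{proof}
Let $v=\varphi_a-\psi_a$, and make the bootstrap assumption $\|v\|_{H^3}\le\ve^{4/3}$. Then $\|\varphi_a\|_{W^{2,\infty}}\lesssim\ve$, so $\int B^2dt\lesssim\tau_*$. By \eqref{energy}, $\|v\|_{H^{30}}\lesssim_{\tau_*}\ve^{1/2}$. By \eqref{taylor} and \eqref{residual},
\[
\|v_t-D\cX(\varphi_a)v\|_2\lesssim\ve^{7/2}+\ve^{1+8/3}\lesssim\ve^{7/2}.
\]
Proposition~\ref{p:lin} now gives $\|v\|_2\lesssim_{\tau_*}\ve^{3/2}$. By interpolation, $\|v\|_{H^3}\lesssim_{\tau_*}\ve^{7/5}$, which improves the bootstrap assumption. Lemma~\ref{l:smooth} continues the solution.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}
Fix a large $\tau_*$, and define $a$ by $p(a^2-1)\tau_*=\pi$. Then $a-1\approx\tau_*^{-1}$, while $U_a$ and $U_1$ have opposite phases at $\tau=\tau_*$. Let $w=\varphi_a-\varphi_1$ and $t_*=\tau_*\ve^{-2}$. For small $\ve$, Lemma~\ref{l:nls} gives
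\[
0<\|w(0)\|_2\lesssim\tau_*^{-1}\ve^{\frac12},\qquad\|\widehat w(t_*)\|_{L^2(\frac12,2)}\gtrsim\ve^{\frac12},
\]
with constants independent of $\tau_*$.

Since $s<s_\alpha$, we can choose $\gamma$ with $\max(2s-3,0)<\gamma<\frac\alpha2$. Take $\ve=\lambda^{-\gamma}$ and rescale by \eqref{scaling}. As $\lambda\to\infty$,
\[
\|\varphi_a^\lambda(0)\|_{H^s}+\|\varphi_1^\lambda(0)\|_{H^s}\lesssim\lambda^{s-\frac32-\frac\gamma2}\to0,\qquad t_\lambda:=\lambda^{-\alpha}t_*=\tau_*\lambda^{2\gamma-\alpha}\to0 .
\]
We have $\|w^\lambda(\lambda^{-\alpha}t)\|_{H^r}^2\approx\lambda^{-3}\int\langle\lambda\xi\rangle^{2r}|\widehat w(t,\xi)|^2d\xi$. The function $\widehat w(0)$ decays exponentially on the scale $\ve$ away from $\pm1$ and $\pm3$. Hence, for large $\lambda$,
\[
\|w^\lambda(0)\|_{H^r}\lesssim\tau_*^{-1}\lambda^{r-\frac32}\ve^{\frac12},\qquad\|w^\lambda(t_\lambda)\|_{H^r}\gtrsim\lambda^{r-\frac32}\ve^{\frac12}.
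\]
The theorem follows by taking $\tau_*=n$, and then $\lambda=\lambda_n$ sufficiently large. \qed

\end{document}
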